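\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lat}{\ZZ\Phi^\vee}
\newcommand{\fW}{{}^{f}W}
\newcommand{\fI}[1]{{}^{f}[e,#1]}
\newcommand{\fb}[2]{{}^{f}b_{#1}^{#2}}

\begin{document}

\title[A short proof of asymptotic log-concavity]
{A short proof of the asymptotic log-concavity of dominant lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E16 (Primary), 05E14, 52A38, 51F15 (Secondary)}

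\begin{abstract}
Burrull, Gui, and Hu [arXiv:2311.17980] found the limit shape of the
length-counting sequences of dominant lower Bruhat intervals in an affine Weyl
group of rank $r$. After rescaling, the sequence attached to the translation
$t_{k\lambda}$ converges, weakly and uniformly, to a log-concave function that
records the volumes of parallel sections of a polytope $P^\lambda$. We give a
short, self-contained proof. Two reflection arguments show that, away from the
walls, membership in the interval is decided by $2r$ linear inequalities.
Rounding coordinates then writes each term of the sequence as a sum of volumes
of sets, each of which agrees with a section of the polytope outside $2r$
strips. The argument also gives the rate $O(1/k)$ for the uniform convergence,
and for $r\ge2$ it extends to arbitrary dominant elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

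\section{Introduction}

\subsection{Background}
The even Betti numbers of a Schubert variety count the elements of each length
in a parabolic lower Bruhat interval. Bj\"orner and Ekedahl~\cite{BE} proved
that these numbers form a top-heavy sequence which increases weakly up to its
middle. By an example of Stanton~\cite{Stanton}, the sequence can fail to be
unimodal, and hence to be log-concave. Burrull, Gui, and Hu~\cite{BGH}
discovered that, for spherical Schubert varieties in the affine Grassmannian,
log-concavity holds in the limit under dilation. Their proof, the only one we
know of, occupies Sections~3--6 of~\cite{BGH}. The purpose of this paper is to
give a simpler one.

\subsection{Our setting}
We use the notation of~\cite{BGH}. Let $\Phi$ be an irreducible reduced
crystallographic root system spanning a Euclidean space $(E,(-|-))$ of
dimension $r$. Fix positive roots $\Phi^+$, with half-sum $\rho$ and simple
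roots $\alpha_1,\dots,\alpha_r$. The open dominant chamber and the fundamental
alcove are
\begin{align*}
C_+&:=\{x\in E\mid (x|\alpha)>0\text{ for all }\alpha\in\Phi^+\},\\
A_+&:=\{x\in E\mid 0<(x|\alpha)<1\text{ for all }\alpha\in\Phi^+\}.
\end{align*}
Vectors in $\overline{C_+}$ are called \emph{dominant}. Let $W_f$ be the Weyl
group and $W=\Lat\rtimes W_f$ the affine Weyl group, with length function
$\ell$ and Bruhat order $\le$. Each $w\in W$ factors uniquely as $t_\mu u$,
where $u\in W_f$ and $t_\mu$ is the translation by $\mu=w(0)\in\Lat$. Write
$\fW$ for the set of elements $w$ that are shortest in $W_fw$. For $y\in\fW$
and $i\in\ZZ$, put
\[
\fI{y}:=\{w\in\fW\mid w\le y\},\qquad
\fb{i}{y}:=\operatorname{Card}\{w\in\fI{y}\mid \ell(w)=i\}.
\]

Throughout, $\lambda$ denotes a dominant element of $\Lat$. Set
\[
P^\lambda:=\Conv(W_f\lambda)\cap\overline{C_+},\qquad \hgt(x):=(2\rho|x).
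\]
Then $t_\lambda\in\fW$ and $\ell(t_\lambda)=\hgt(\lambda)$; see
Lemma~\ref{lem-length}. Let $\Vol_d$ denote $d$-dimensional Euclidean volume.
The push-forward $\hgt_*\Vol_r$ of the volume measure on $P^\lambda$ has the
density
\[
g_\lambda(z):=\frac{1}{\lVert2\rho\rVert}
\Vol_{r-1}\{x\in P^\lambda\mid \hgt(x)=z\}.
\]

\subsection{Main results}
For each positive integer $k$, define a measure and a step function on
$[0,\ell(t_\lambda)]$ by
\[
\mathfrak m_k:=\frac1{k^r}\sum_{i=0}^{k\ell(t_\lambda)}
\fb{i}{t_{k\lambda}}\,\delta_{i/k},
\qquad
S_k(z):=\frac{1}{k^{r-1}}\,\fb{\lfloor kz\rfloor}{t_{k\lambda}}.
\]
The theorem to be proved is the following.

\begin{theorem}[{Burrull--Gui--Hu \cite[Theorem 1.3]{BGH}}]\label{thm-main}
As $k\to\infty$,
\begin{enumerate}
\item the measures $\mathfrak m_k$ converge weakly to
$\hgt_*\Vol_r/\Vol_r(A_+)$;
\item the functions $S_k$ converge uniformly to $g_\lambda/\Vol_r(A_+)$.
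\end{enumerate}
\end{theorem}

The limit function is log-concave by the Brunn--Minkowski inequality
\cite[Corollary 1.6]{BGH}. Rank one is immediate, and in higher rank we derive
both parts of Theorem~\ref{thm-main} from one estimate, which involves no
limit.

\begin{theorem}\label{thm-estimate}
Suppose $r\ge2$. There is a constant $C$, depending only on $\Phi$, such that
for all dominant $\lambda\in\Lat$ and all $z\in\RR$,
\[
\left|\,\fb{\lfloor z\rfloor}{t_\lambda}-\frac{g_\lambda(z)}{\Vol_r(A_+)}\right|
\le C\,(1+\lVert\lambda\rVert)^{r-2}.
\]
\end{theorem}

\subsection{An example}
\begin{example}[Type $A_2$]
Let $\lambda=c_1\alpha_1^\vee+c_2\alpha_2^\vee$. For $0\le z\le2c_1+2c_2$,
Lemma~\ref{lem-polytope} and Equation~\eqref{eq-density} give
\[
\frac{g_\lambda(z)}{\Vol_2(A_+)}
=\min\{z,\,3c_2\}-\max\Bigl\{\frac z2,\,\frac{3z}2-3c_1\Bigr\}.
\]
By Theorem~\ref{thm-estimate}, the numbers $\fb{i}{t_\lambda}$ stay within an
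absolute constant of this piecewise linear function, however large $\lambda$
is.
\end{example}

\subsection{Connections with other works}

\subsubsection{The original proof}
Three ideas are taken from~\cite{BGH}: alcoves are grouped around lattice
points, the interval is squeezed between the lattice points of
$P^\lambda\cap C_+$ and those of $P^\lambda$, and a factor $|W_f|/2$ arises
from the parity of lengths. The simplifications are as follows.
\begin{enumerate}
\item In~\cite{BGH} the interval is described exactly, by the dominant lattice
formula. The proof uses a theorem of Verma and Wang~\cite{Verma,Wang} on a
second partial order on $W$, together with an analysis of cosets at the walls.
We do not use or reprove that formula. Two inclusions suffice, and they follow
directly from the definition of the Bruhat order.
\item In~\cite[Sections 6.2--6.3]{BGH} a neighborhood of the boundary of each
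section is decomposed along the faces of that section, and nearby sections are
compared by uniform continuity. We round the points of a single hyperplane to
lattice points. Only the $2r$ inequalities defining $P^\lambda$ enter, so
neither faces nor continuity are needed, and an error term comes out.
\item The constant in the limit is identified by a separate argument
in~\cite[Section 6.4]{BGH}. In our coordinates it is the volume of a box.
\item Weak convergence has its own proof in~\cite[Section 5]{BGH}. We deduce
it from uniform convergence, a possibility noted at the end
of~\cite[Section 6]{BGH}.
\end{enumerate}

\subsubsection{Bruhat order and convexity}
The statements in Sections~\ref{sec-pre} and~\ref{sec-dom} are known, and we
prove them so that no part of the argument rests on them as citations.
Lemma~\ref{lem-polytope} is essentially \cite[Proposition 8.44]{Hall}, and
Lemma~\ref{lem-length} is a case of the length formula of Iwahori and
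Matsumoto~\cite[Proposition 1.23]{IM}. For the relation between the Bruhat and
dominance orders, see Lusztig~\cite[Section 2]{Lusztig} and
Stembridge~\cite{Stembridge}; Castillo, de la Fuente, Libedinsky, and
Plaza~\cite{CFLP} use this relation to count lower intervals by lattice points.
In the proof of Proposition~\ref{prop-squeeze}, the convexity argument follows
Kottwitz and Rapoport~\cite[Section 11]{KR}, and the choice of a simple root is
the usual one for saturated sets of weights \cite[Section 13.4]{HumLie}.
Counting lattice points by unit cubes goes back to Gauss.

\subsection{Structure of the paper}
Section~\ref{sec-pre} lists the textbook facts that we assume, and
Section~\ref{sec-dom} compares the interval with the polytope.
Theorem~\ref{thm-estimate} and the uniform convergence are proved in
Section~\ref{sec-uniform}, and the weak convergence in
Section~\ref{sec-weak}. Section~\ref{sec-general}, which is not needed for
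Theorem~\ref{thm-main}, treats arbitrary elements of $\fW$.

\section{Preliminaries}\label{sec-pre}

\subsection{Alcoves and reflections}
For $\alpha\in\Phi^+$ and $m\in\ZZ$, the reflection in the hyperplane
$H_{\alpha,m}:=\{x\mid(x|\alpha)=m\}$ is
$s_{\alpha,m}(x)=s_\alpha(x)+m\alpha^\vee$, where
$s_\alpha(x)=x-(x|\alpha)\alpha^\vee$. Write $x\preceq x'$ if $x'-x$ is a
nonnegative real combination of simple coroots. We assume the following
standard facts \cite{Bourbaki,HumCox}.
\begin{itemize}
\item The map $w\mapsto wA_+$ is a bijection from $W$ to the set of alcoves,
and $\ell(w)$ is the number of hyperplanes $H_{\alpha,m}$ separating $wA_+$
from $A_+$. For $u\in W_f$, it is also the number of $\alpha\in\Phi^+$ with
$u^{-1}\alpha\notin\Phi^+$.
\item We have $s_{\alpha,m}w<w$ if and only if $H_{\alpha,m}$ separates $wA_+$
from $A_+$, and these relations generate the Bruhat order. In particular,
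$w\in\fW$ if and only if $wA_+\subset C_+$.
\item Every $W_f$-orbit in $E$ contains a dominant vector, and $ux\preceq x$
for $x$ dominant and $u\in W_f$.
\item We have $\rho=\varpi_1+\dots+\varpi_r$, where the fundamental weights
$\varpi_j$ are defined by $(\varpi_j|\alpha_i^\vee)=\delta_{ij}$. Thus
$\hgt(\alpha_j^\vee)=2$ for all $j$.
\end{itemize}

\subsection{The polytope}
Define $2r$ affine functions on $E$ by
\[
f_j(x):=(x|\alpha_j),\qquad f_{r+j}(x):=(\lambda-x|\varpi_j)
\qquad(1\le j\le r).
\]
The first $r$ are nonnegative exactly when $x$ is dominant, and the last $r$
exactly when $x\preceq\lambda$. Their linear parts do not depend on $\lambda$.

\begin{lemma}\label{lem-polytope}
We have $P^\lambda=\{x\in E\mid f_j(x)\ge0\text{ for }1\le j\le 2r\}$. If
$r\ge2$, then no $f_j$ is constant on a level set of $\hgt$.
\end{lemma}

\begin{proof}
Every point of $W_f\lambda$, and hence of its convex hull, is
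$\preceq\lambda$. Conversely, let $x\preceq\lambda$ be dominant. Given
$v\in E$, choose $u\in W_f$ with $uv$ dominant. Since
$ux\preceq x\preceq\lambda$,
\[
(x|v)=(ux|uv)\le(\lambda|uv)=(u^{-1}\lambda|v).
\]
So no hyperplane strictly separates $x$ from $W_f\lambda$, and
$x\in\Conv(W_f\lambda)$.

The coordinates of $\rho$ are all positive, both in the basis $(\alpha_j)$ and
in the basis $(\varpi_j)$. For $r\ge2$, it is therefore parallel to none of
these vectors.
\end{proof}

\section{The interval and the polytope}\label{sec-dom}

In this section $\mu\in\Lat$ and $u\in W_f$.

\begin{lemma}\label{lem-length}
If $\mu\in C_+$, then $t_\mu u\in\fW$. Whenever $t_\mu u\in\fW$, the vector
$\mu$ is dominant and $\ell(t_\mu u)=\hgt(\mu)-\ell(u)$.
\end{lemma}

\begin{proof}
Let $w=t_\mu u$ and $p\in A_+$. For $\alpha\in\Phi^+$ we have
$(wp|\alpha)=(\mu|\alpha)+(p|u^{-1}\alpha)$. The last term lies in $(0,1)$ if
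$u^{-1}\alpha\in\Phi^+$, and in $(-1,0)$ otherwise. If $\mu\in C_+$, then
$(\mu|\alpha)\ge1$, so $wp\in C_+$ and $w\in\fW$. If $w\in\fW$, then
$\mu\in w\overline{A_+}\subset\overline{C_+}$, and counting separating
hyperplanes gives
\[
\ell(w)=\sum_{\alpha\in\Phi^+}\lfloor(wp|\alpha)\rfloor=\hgt(\mu)-\ell(u).
\qedhere
\]
\end{proof}

Since $\lambda+A_+\subset C_+$, this applies in particular to $t_\lambda$.

\begin{proposition}\label{prop-squeeze}
Let $y\in\fW$ satisfy $y(0)=\lambda$; for instance, $y=t_\lambda$.
\begin{enumerate}
\item If $t_\mu u\in\fI{y}$, then $\mu\in P^\lambda$.
\item If $\mu\in P^\lambda\cap C_+$, then $t_\mu u\in\fI{t_\lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $s_{\alpha,m}w<w$, and put $\nu=w(0)$. Since $H_{\alpha,m}$
separates $A_+$ from $wA_+$, the integer $m$ lies weakly between $0$ and
$(\nu|\alpha)$. Hence $s_{\alpha,m}w(0)=s_\alpha\nu+m\alpha^\vee$ lies on the
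segment from $s_\alpha\nu$ to $\nu$. As $\Conv(W_f\lambda)$ is convex and
$W_f$-stable, the property $w(0)\in\Conv(W_f\lambda)$ passes from $y$ to every
element below it. Finally, $\mu$ is dominant by Lemma~\ref{lem-length}.

(2) By Lemma~\ref{lem-length}, every $t_\mu v$ with $v\in W_f$ lies in $\fW$
and has length $\hgt(\mu)-\ell(v)$. So multiplying $t_\mu$ on the right by the
successive letters of a reduced word for $u$ lowers the length at each step,
and $t_\mu u\le t_\mu$.

Since $\mu\preceq\lambda$, it remains to show that $t_\mu\le t_\nu$ for all
$\nu\in\Lat$ with $\mu\preceq\nu$. We induct on $\hgt(\nu-\mu)$. If
$\nu\ne\mu$, then $(\nu-\mu|\nu-\mu)>0$, so some simple coroot $\alpha^\vee$
occurring in $\nu-\mu$ satisfies $(\nu-\mu|\alpha)\ge1$. Thus
$\mu\preceq\nu-\alpha^\vee$, and $m:=(\nu|\alpha)\ge2$ because $\mu\in C_+$.
The alcove $t_\nu A_+$ lies between $H_{\alpha,m}$ and $H_{\alpha,m+1}$.
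Reflect it first in $H_{\alpha,m}$ and then in $H_{\alpha,m-1}$. As
$m-1\ge1$, each mirror separates the alcove being reflected from $A_+$. Hence
\[
t_\nu>s_{\alpha,m-1}s_{\alpha,m}t_\nu=t_{\nu-\alpha^\vee}\ge t_\mu,
\]
where the last inequality is the induction hypothesis.
\end{proof}

\section{The uniform convergence}\label{sec-uniform}

In Sections~\ref{subsec-coord} and~\ref{subsec-count} we assume $r\ge2$, and
all constants implied by $O(\cdot)$ depend only on $\Phi$.

\subsection{Coordinates}\label{subsec-coord}
Give the point $x=\sum_jx_j\alpha_j^\vee$ the coordinates $(z,\xi)$, where
\[
z=\hgt(x)=2(x_1+\dots+x_r),\qquad \xi=(x_2,\dots,x_r)\in\RR^{r-1}.
\]
Then $\Lat=2\ZZ\times\ZZ^{r-1}$. Up to null sets, both the box
$[0,2)\times[0,1)^{r-1}$ and the union $\bigcup_{u\in W_f}uA_+$ are
fundamental domains for this lattice. They have the same volume, so
\[
\tfrac12|W_f|\Vol_r(A_+)\,dz\,d\xi=d\Vol_r
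=\lVert2\rho\rVert^{-1}\,dz\,d\Vol_{r-1},
\]
where $\Vol_{r-1}$ is taken on the level sets of $\hgt$. Writing $\vol$ for
Lebesgue measure on $\RR^{r-1}$, we obtain, for every $z\in\RR$,
\begin{equation}\label{eq-density}
\frac{g_\lambda(z)}{\Vol_r(A_+)}=\frac{|W_f|}{2}\vol(K),
\qquad\text{where }K:=\{\xi\mid(z,\xi)\in P^\lambda\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-estimate}}\label{subsec-count}
Fix $z\in\RR$, and put $i=\lfloor z\rfloor$ and $I=\fI{t_\lambda}$. Let $U$ be
the set of $u\in W_f$ for which $i+\ell(u)$ is even. Multiplication by a
simple reflection exchanges $U$ with its complement, so $|U|=|W_f|/2$. For
$u\in U$, define
\[
\mu_u(\xi):=\bigl(i+\ell(u),\lfloor\xi\rfloor\bigr)\in\Lat,
\qquad
K_u:=\{\xi\in\RR^{r-1}\mid t_{\mu_u(\xi)}u\in I\},
\]
where the floor is taken in each coordinate. By Lemma~\ref{lem-length}, an
element $t_\mu u$ of $I$ has length $i$ if and only if $\hgt(\mu)=i+\ell(u)$,
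and this forces $u\in U$. The preimage under $\mu_u$ of each lattice point of
that height is a unit cube. Therefore
\begin{equation}\label{eq-count}
\fb{i}{t_\lambda}=\sum_{u\in U}\vol(K_u).
\end{equation}
Comparing \eqref{eq-density} with \eqref{eq-count}, it suffices to show that
each symmetric difference $K_u\mathbin{\triangle}K$ has volume
$O\bigl((1+\lVert\lambda\rVert)^{r-2}\bigr)$.

Let $\xi\in K_u\mathbin{\triangle}K$, and put $x=(z,\xi)$ and
$\mu=\mu_u(\xi)$. By construction, $\lVert x-\mu\rVert=O(1)$.
Proposition~\ref{prop-squeeze} and Lemma~\ref{lem-polytope} give two cases.
\begin{enumerate}
\item[(a)] If $\xi\in K_u\setminus K$, then $\mu\in P^\lambda$ and
$x\notin P^\lambda$. So $f_j(x)<0\le f_j(\mu)$ for some $j$.
\item[(b)] If $\xi\in K\setminus K_u$, then $x\in P^\lambda$ and
$\mu\notin P^\lambda\cap C_+$. So $f_j(\mu)\le0\le f_j(x)$ for some $j$.
\end{enumerate}
In both cases $|f_j(x)|\le|f_j(x)-f_j(\mu)|=O(1)$. Moreover, one of $x$ and
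$\mu$ lies in $P^\lambda$, whose points have norm at most
$\lVert\lambda\rVert$. Thus
\begin{equation}\label{eq-strip}
\lVert\xi\rVert=O(1+\lVert\lambda\rVert)
\qquad\text{and}\qquad
|f_j(z,\xi)|=O(1)\ \text{ for some }1\le j\le2r.
\end{equation}
The affine function $\xi\mapsto f_j(z,\xi)$ has a gradient that is independent
of $z$ and $\lambda$, and nonzero by Lemma~\ref{lem-polytope}. So
\eqref{eq-strip} confines $\xi$ to a ball of radius $O(1+\lVert\lambda\rVert)$
in $\RR^{r-1}$, and to one of $2r$ strips of width $O(1)$. Each strip meets
the ball in a set of volume $O\bigl((1+\lVert\lambda\rVert)^{r-2}\bigr)$.
\qed

\subsection{Proof of Theorem~\ref{thm-main}(2)}
Suppose $r\ge2$. Since $P^{k\lambda}=kP^\lambda$, we have
$g_{k\lambda}(kz)=k^{r-1}g_\lambda(z)$. Apply Theorem~\ref{thm-estimate} to
$k\lambda$ and $kz$, and divide by $k^{r-1}$. For all $z$, this gives
\begin{equation}\label{eq-rate}
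\left|S_k(z)-\frac{g_\lambda(z)}{\Vol_r(A_+)}\right|
\le\frac{C(1+k\lVert\lambda\rVert)^{r-2}}{k^{r-1}}
\le\frac{C(1+\lVert\lambda\rVert)^{r-2}}{k}.
\end{equation}

If $r=1$, then $\fW$ is a chain with one element of each length, so $S_k=1$ on
$[0,\ell(t_\lambda)]$. On this interval each section of $P^\lambda$ is a
point, so $g_\lambda=1/\lVert\alpha_1\rVert=\Vol_1(A_+)$. The two functions in
question are equal. \qed

\section{The weak convergence}\label{sec-weak}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
Put $L=\ell(t_\lambda)$, and let $\varphi\colon\RR\to\RR$ be bounded and
continuous. The only element of length $kL$ in $\fI{t_{k\lambda}}$ is
$t_{k\lambda}$, so
\[
\int\varphi\,d\mathfrak m_k
=\int_0^L\varphi\Bigl(\frac{\lfloor kz\rfloor}{k}\Bigr)S_k(z)\,dz
+\frac{\varphi(L)}{k^r}.
\]
The last term tends to $0$. By Theorem~\ref{thm-main}(2), the integrand
converges uniformly on $[0,L]$ to $\varphi g_\lambda/\Vol_r(A_+)$. Since
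$\hgt(P^\lambda)\subset[0,L]$ by Lemma~\ref{lem-polytope}, the limit is the
integral of $\varphi$ against $\hgt_*\Vol_r/\Vol_r(A_+)$.
\end{proof}

\section{General dominant elements}\label{sec-general}

In \cite[Theorem 7.1]{BGH} the uniform convergence is extended, with some
details omitted, from $t_{k\lambda}$ to arbitrary elements
$w_k\in\fW\cap t_{k\lambda}W_f$. For $r\ge2$, the next theorem gives this
extension, with a rate, by the rescaling used in~\eqref{eq-rate}.

\begin{theorem}
After enlarging $C=C(\Phi)$, Theorem~\ref{thm-estimate} remains true with
$t_\lambda$ replaced by any $y\in\fW$ such that $y(0)=\lambda$.
\end{theorem}

\begin{proof}
Let $\varpi_1^\vee,\dots,\varpi_r^\vee$ be the basis dual to the simple roots,
and fix a positive integer $N$ with $N\varpi_j^\vee\in\Lat$ for all $j$.
Choose $p\in yA_+$, and put
\[
\lambda':=\sum_{j=1}^rN\Bigl\lfloor\frac{(p|\alpha_j)}{N}\Bigr\rfloor
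\varpi_j^\vee\in\Lat\cap\overline{C_+}.
\]
No $(p|\alpha_j)$ is an integer, so $0<(p-\lambda'|\alpha_j)<N$ for all $j$.
Hence $\lVert\lambda-\lambda'\rVert=O(1)$ and $y':=t_{-\lambda'}y\in\fW$.
Lemma~\ref{lem-length} gives $\ell(y)=\ell(t_{\lambda'})+\ell(y')$, and so
$t_{\lambda'}\le t_{\lambda'}y'=y$.

Now repeat Section~\ref{subsec-count} with $I=\fI{y}$. The count
\eqref{eq-count} and case~(a) are unchanged. In case~(b), the inclusion
$\fI{t_{\lambda'}}\subset I$ and Proposition~\ref{prop-squeeze}(2) give
$\mu\notin P^{\lambda'}\cap C_+$. Replacing $\lambda$ by $\lambda'$ changes
each $f_j$ by $O(1)$, so for some $j$ the value $f_j(\mu)$ is bounded above by
a constant depending only on $\Phi$. Together with $f_j(x)\ge0$ and
$\lVert x-\mu\rVert=O(1)$, this again gives \eqref{eq-strip}.
\end{proof}

\end{document}
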